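\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\mathsf G}
\newcommand{\K}{\mathsf K}
\newcommand{\Hs}{\mathsf H}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\Spin}{\mathsf{Spin}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\Vol}{\mathrm{Vol}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Delaunay-type hypersurfaces around minimal submanifolds}
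\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct Delaunay-type constant mean curvature (CMC) hypersurfaces around every closed nondegenerate minimal submanifold of positive dimension and codimension at least two, without any symmetry assumption. They occur at all small resonant radii, and their undulations are modeled on eigenfunctions of the submanifold. In cohomogeneity one manifolds, the construction removes the normality assumptions from a theorem of Bettiol and Piccione, as they conjectured, and also applies to generic invariant metrics. An analytic example shows that a foliation by CMC tubes around a degenerate submanifold may have no bifurcation at all.
\end{abstract}

\maketitle

\section{Introduction}

The boundary of a region in a Riemannian manifold $M$ has constant mean curvature (CMC) equal to $\H$ exactly when it is a critical point of $\Area-\H\,\Vol$. Here $\H$ is the sum of the principal curvatures. Round cylinders in $\R^3$ form the simplest family of CMC surfaces that is not locally unique: once a period is prescribed, Delaunay unduloids branch off from it at a discrete set of radii. In a general manifold, the role of cylinders is played by thin tubes around a minimal submanifold $S$, and one would like to find the counterparts of the unduloids.

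Mazzeo and Pacard~\cite{mp}, for geodesics, and Mahmoudi, Mazzeo and Pacard~\cite{mmp}, in general, showed that tubes around a nondegenerate $S$ can be perturbed to CMC hypersurfaces, provided that the radius stays away from certain \emph{resonant} values. They attribute the resonances to bifurcation, noting that for $\dim S\geq2$ the other branches are only known to exist in special cases and that their geometry is unclear. For $\dim S=1$, Delaunay-type examples are announced in \cite{mmp}, and Ma~\cite{ma} constructed them along nondegenerate closed geodesics of $3$-manifolds.

In higher dimensions, the available results rely on a special structure of $M$, as for Clifford tori~\cite{ap} and slices of warped products~\cite{gh}. The closest to ours is due to Bettiol and Piccione~\cite{bp}. They consider a cohomogeneity one $\G$-manifold with principal isotropy $\Hs$ and a singular orbit $S=\G/\K$ of positive dimension. They prove that the principal orbits bifurcate infinitely often as they approach $S$, assuming that $\Hs\triangleleft\K$ or $\K\triangleleft\G$, and that the metric is \emph{adapted} near $S$ and invariant under an associated $\K$-action. They conjecture that normality is unnecessary, although they expect the new branches to have no symmetry in its absence.

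Our main result requires no group action at all. Throughout the paper, $S\subset M$ is a closed embedded minimal submanifold of dimension $m\geq1$ and codimension $n+1\geq2$, and $N$ is its unit normal bundle.

\begin{mainthm}\label{thm:A}
Assume that $S$ is nondegenerate or, more generally, that all its Jacobi fields are normal components of Killing fields. Let $\lambda_j$ be the eigenvalues of the Laplacian of $S$. There is a sequence $\H_j>0$, with
\[\H_j^2=n\lambda_j+O(1),\]
such that for every large $j$ there are uncountably many pairwise noncongruent embedded CMC hypersurfaces diffeomorphic to $N$, with mean curvature $\H_j+o(1)$. They condense on $S$ as $j\to\infty$, and are undulating tubes whose profile is, to leading order, a combination of eigenfunctions of $S$ with eigenvalues $\lambda_j+O(\lambda_j^{1/4})$. If the geodesic tubes around $S$ have CMC, then these hypersurfaces bifurcate from the tube with mean curvature $\H_j$.
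\end{mainthm}

By White~\cite{white}, nondegeneracy holds for generic metrics. The hypersurfaces in each family are labeled by the volume that they enclose in excess of the tube with the same mean curvature. Unlike in \cite{ma}, the undulations are small compared with the radius. The precise statement, which allows for symmetries, is Theorem~\ref{thm:main}. It has the following consequence.

\begin{mainthm}\label{thm:B}
Let $M$ be a closed connected cohomogeneity one $\G$-manifold, with an invariant metric and a singular orbit $S=\G/\K$, $\dim S\geq1$. Assume one of the following:
\begin{itemize}
\item[(i)] the metric is adapted near $S$;
\item[(ii)] all Jacobi fields of $S$ are normal components of Killing fields, which is true for an open and dense set of invariant metrics;
\item[(iii)] some element of $\G$ fixes $S$ pointwise and acts nontrivially on $M$;
\item[(iv)] $\G$ is connected and $\pi_1(S)$ is infinite.
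\end{itemize}
Then there is a sequence of principal orbits converging to $S$, each of which is a limit of pairwise noncongruent embedded CMC hypersurfaces diffeomorphic to $\G/\Hs$. These hypersurfaces are $\K$-invariant, and are not congruent to the principal orbits near $S$.
\end{mainthm}

Case (i) is the theorem of \cite{bp} with both normality assumptions and the extra invariance of the metric removed, which proves the conjecture above. Contrary to expectation, the $\K$-symmetry survives. The other cases dispense with adapted metrics as well; in (iii), which includes $\K\triangleleft\G$, and in (iv), the invariant metric is arbitrary. We do not settle the case of arbitrary invariant metrics for the remaining actions, see Remark~\ref{rem:open}.

One may hope that a foliation by CMC tubes always bifurcates, since the Morse index of the tubes is unbounded. This is false, so the hypothesis on Jacobi fields cannot be dropped from Theorem~\ref{thm:A}.

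\begin{mainthm}\label{thm:C}
There is a real-analytic metric near $S=\{0\}\times S^1\subset\R^2\times S^1$ for which $S$ is a geodesic, the tube of radius $t$ has constant mean curvature $1/t$, and no sufficiently small tube is a $C^{2,\alpha}$ limit of CMC surfaces other than tubes.
\end{mainthm}

The proof of Theorem~\ref{thm:A} has a linear part and a nonlinear part. For the first, we follow \cite{mmp}, which in turn builds on Malchiodi and Montenegro~\cite{mm}: tubes are corrected to have CMC up to an error of infinite order, and the small eigenvalues of their second variation are shown to move monotonically. We then work \emph{at} the resonant radii, which those papers avoid. There is in general no exact branch to bifurcate from, and the resonances may be multiple and arbitrarily close to each other. We overcome this by prescribing the excess volume and treating the mean curvature as a Lagrange multiplier, in the spirit of the bifurcation theorem of B\"ohme~\cite{bohme} and Marino~\cite{marino}. The resulting function on a sphere is close to a quadratic form, and Morse theory provides a critical point.

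Section~\ref{sec:tubes} describes perturbed tubes and our hypotheses. Section~\ref{sec:var} contains the variational setup, the analysis of resonances and the bifurcation criterion. The main result is proved in Section~\ref{sec:main}, and applied to cohomogeneity one manifolds in Section~\ref{sec:cohom}. Theorem~\ref{thm:C} is proved in Section~\ref{sec:counter}.

\section{Geometry of tubes}\label{sec:tubes}

In this section we fix notation and compute the area and enclosed volume of a perturbed tube. All Laplacians are nonnegative.

\subsection{Fermi coordinates}
Let $\nu$ be the normal bundle of $S$, let $A_y$ be the shape operator in the direction $y\in\nu$, and let $R$ be the curvature tensor of $M$, with $R(a,y,y,a)$ a sectional curvature for orthonormal $a,y$. If $e_i$ and $e_\alpha$ are orthonormal tangent and normal frames, the Jacobi operator of $S$ is
\[J=\nabla^*\nabla-\mathcal R,\qquad \langle\mathcal Ry,y\rangle=|A_y|^2+\textstyle\sum_iR(e_i,y,y,e_i).\]
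We identify neighborhoods of $S$ in $\nu$ and in $M$ by the exponential map, and use the normal connection to write $T_y\nu=T_xS\oplus\nu_x$ for $y\in\nu_x$. The Jacobi equation along normal geodesics gives the usual expansion of the metric:
\begin{equation}\label{eq:metric}
|a+b|_y^2=|a-A_ya|^2+|b|^2-R(a,y,y,a)-\tfrac43R(a,y,y,b)-\tfrac13R(b,y,y,b)+O(|y|^3).
\end{equation}
Since $S$ is minimal, the volume density is $\vartheta(y)=1+\vartheta_2(y)+O(|y|^3)$, where
\begin{equation}\label{eq:density}
\vartheta_2(y)=-\tfrac12\langle\mathcal Ry,y\rangle-\tfrac16\textstyle\sum_\alpha R(e_\alpha,y,y,e_\alpha).
\end{equation}

\subsection{The unit normal bundle}
Points of $N$ are denoted by $\theta$. We give $N$ the connection metric, so that $\pi\colon N\to S$ is a Riemannian submersion whose fibers are totally geodesic unit $n$-spheres. Write $\nabla^h,\nabla^v$ for the horizontal and vertical gradients. The corresponding Laplacians $\Delta_h,\Delta_v$ commute~\cite{bbb}, and $\Delta_v$ has eigenvalues $0,n,2(n+1),\dots$. Its kernel consists of the \emph{basic} functions, which we identify with functions on $S$. Its $n$-eigenspace consists of the \emph{linear} functions $\langle X,\theta\rangle$, where $X$ is a section of $\nu$, and $\Delta_h\langle X,\theta\rangle=\langle\nabla^*\nabla X,\theta\rangle$.

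\subsection{Perturbed tubes}
As in \cite{mmp}, given a small $\e>0$ and a $C^1$-small pair $U=(v,X)$, with $v$ a function on $N$ and $X$ a section of $\nu$, we let $\Sigma(\e,U)$ be the image of
\begin{equation}\label{eq:param}
N\ni\theta\longmapsto y=X(\pi\theta)+\e\big(1+v(\theta)\big)\theta.
\end{equation}
This hypersurface meets each $\nu_x$ in a radial graph centered at $X(x)$, so it is embedded and encloses a compact region. Differentiating \eqref{eq:param} shows that its tangent space is annihilated by the covector $\omega=(\omega^h,\omega^v)$ given by
\[\omega^v=\theta-\frac{\nabla^vv}{1+v},\qquad \omega^h=-p-\langle\nabla X,\omega^v\rangle,\qquad\text{where } p=\e\nabla^hv.\]
As $\omega(0,\theta)=1$, its area element is $\e^n\vartheta(y)(1+v)^n|\omega|_y$ times the volume element of $N$. Set $f_\H=\Area-\H\,\Vol$ and $j_\e U=(v,\nabla^vv,p,X,\nabla X)$. Then
\begin{equation}\label{eq:F}
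F(\e,U):=\e^{-n}f_{n/\e}\big(\Sigma(\e,U)\big)=\int_N\mathcal L(\theta,\e,j_\e U),
\end{equation}
where
\[\mathcal L=\vartheta(y)(1+v)^n|\omega|_y-n\int_0^{1+v}s^n\vartheta(X+\e s\theta)\,\dd s.\]
The function $\mathcal L$ is smooth in all its arguments, including at $\e=0$. By \eqref{eq:metric} and \eqref{eq:density}, up to terms of order three in $(\e,j_\e U)$,
\begin{equation}\label{eq:taylor}
\begin{aligned}
\mathcal L={}&\tfrac1{n+1}+\tfrac12\big(|\nabla^vv|^2+|p+\langle\nabla X,\theta\rangle|^2-nv^2\big)\\
&+\tfrac1{n+1}\vartheta_2(X)+\tfrac16R(\theta,X,X,\theta)+\tfrac{4\e}{n+2}\vartheta_2(X,\theta)+\tfrac{3\e^2}{n+3}\vartheta_2(\theta),
\end{aligned}
\end{equation}
where $\vartheta_2(\cdot,\cdot)$ is the polarization of $\vartheta_2$. Moreover, if $X$, $\nabla X$ and $\nabla^vv$ vanish,
\begin{equation}\label{eq:basicL}
\mathcal L=(1+v)^n\sqrt{1+|p|^2+2\e(1+v)\langle A_\theta p,p\rangle}-\tfrac n{n+1}(1+v)^{n+1}+O(\e^2).
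\end{equation}

\subsection{Hypotheses}
\begin{definition}
We say that $S$ \emph{has CMC tubes} if all small geodesic tubes around $S$ have CMC. In this case, $t$ is a \emph{bifurcation instant} if the tube of radius $t$ is a $C^{2,\alpha}$ limit of CMC hypersurfaces that are not tubes. A \emph{tubular graph} is a hypersurface $\Sigma(\e,(v,0))$ with $v$ basic.
\end{definition}

Fix a compact, possibly trivial, group $\Gamma$ of isometries of a neighborhood of $S$ that preserves $S$ and has infinitely many orbits in it. From now on, $0=\lambda_1\leq\lambda_2\leq\dots$ are the eigenvalues of the Laplacian of $S$ on $\Gamma$-invariant functions. Until the end of Section~\ref{sec:main}, we assume one of the following:
\begin{itemize}
\item[(K)] every $\Gamma$-invariant Jacobi field of $S$ is the normal component of a Killing field defined near $S$;
\item[(T)] $S$ has CMC tubes, and the mean curvature of every tubular graph is a basic function.
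\end{itemize}

\section{CMC variational formulation and resonance}\label{sec:var}

Constants $c,C>0$ are independent of $\e$, which is always small, and $\|\cdot\|$ is the $L^2(N)$ norm. We write $O(\e^\infty)$ for a quantity that, together with each of its derivatives, is $O(\e^\ell)$ for every $\ell$.

\subsection{Variational formulation}
Under (K), let $\X$ be the space of smooth $\Gamma$-invariant pairs $(v,X)$ with $v$ orthogonal to the linear functions and $X$ orthogonal to $\ker J$. Under (T), let $\X$ consist of the smooth $\Gamma$-invariant pairs $(v,0)$ with $v$ basic.

We regard pairs as sections of $\R\oplus\pi^*\nu$ over $N$. Let $\Lambda$ be the connection Laplacian of this bundle, minus $\mathcal R$ on the second summand, plus a constant chosen so that $\Lambda\geq1$. It is elliptic with scalar principal symbol, and $\X$ is the closed span of a collection of its eigensections. We use the Sobolev norms $\|U\|_{H^k}=\|\Lambda^{k/2}U\|$, and write $\X^k$ for the corresponding completions of $\X$. The $L^2$ projection $P$ onto $\X^0$ commutes with $\Lambda$. Therefore, for large $k$, the $L^2$ gradient $\nabla F(\e,U)$ of the restriction of $F$ to $\X$ is a smooth map from a neighborhood of the origin in $\R\times\X^{k+1}$ to $\X^{k-1}$.

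Restricting to $\X$ creates no spurious critical points. The use of Killing fields below is the familiar flux argument, cf.~\cite{kks}.

\begin{lemma}\label{lem:natural}
If $\e$ and $\|U\|_{C^1}$ are small, with $U\in\X^{k+1}$, then the mean curvature $\H_\Sigma$ of $\Sigma(\e,U)$ satisfies $\|\H_\Sigma-n/\e\|\leq C\e^{-1}\|\nabla F(\e,U)\|$.
\end{lemma}

\begin{proof}
Set $h=(\H_\Sigma-n/\e)\,\vartheta(y)(1+v)^n$. The first variation formula reads
\begin{equation}\label{eq:firstvar}
\langle\nabla F(\e,U),(v',X')\rangle=\int_Nh\,\big(\e v'+\langle\omega^v,X'\rangle\big),\qquad (v',X')\in\X^0.
\end{equation}
Under (T), it suffices to take $v'=\H_\Sigma-n/\e$ and $X'=0$.

Under (K), let $W$ be the space of invariant Jacobi fields. Averaging over $\Gamma$, we find a linear map assigning to each $Z\in W$ an invariant Killing field $\tilde Z$ with normal component $Z$. Its flow preserves area and enclosed volume, so $\int_Nh\,\omega(\tilde Z)=0$. The map
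\[\X^0\oplus W\to L^2(N)^\Gamma,\qquad (v',X',Z)\mapsto v'+\langle\omega^v,X'\rangle+\omega(\tilde Z)\]
is close in operator norm to the isomorphism $(v',X',Z)\mapsto v'+\langle X'+Z,\theta\rangle$. Hence $h$ is the image of a triple of norm at most $C\|h\|$, and \eqref{eq:firstvar} gives $\|h\|^2=\langle\nabla F,(v'/\e,X')\rangle\leq C\e^{-1}\|\nabla F\|\,\|h\|$.
\end{proof}

\subsection{Approximate tubes}
Consider on $\X$ the norm and the quadratic form
\begin{align*}
\|U\|_\e^2&=\|j_\e U\|^2=\int_Nv^2+|\nabla^vv|^2+\e^2|\nabla^hv|^2+|X|^2+|\nabla X|^2,\\
Q^0_\e(U,U)&=\int_N|\nabla^vv|^2+\e^2|\nabla^hv|^2-nv^2+\tfrac1{n+1}\langle JX,X\rangle.
\end{align*}
The terms of \eqref{eq:taylor} that are quadratic in $j_\e U$ integrate to $\frac12Q^0_\e(U,U)$. Indeed, the fiber average of $\theta\otimes\theta$ is $\frac1{n+1}\mathrm{Id}$, so the normal curvature terms cancel by \eqref{eq:density}. The cross term $\int_N\langle\nabla^hv,\nabla^h\langle X,\theta\rangle\rangle$ vanishes because $\Delta_h$ preserves linear functions.

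\begin{lemma}[cf.~\cite{mmp}]\label{lem:approx}
There is a smooth curve $\e\mapsto U_\e\in\X$, defined near $\e=0$, with $U_\e=O(\e^2)$ and $\nabla F(\e,U_\e)=O(\e^\infty)$. If $S$ has CMC tubes, it can be chosen so that $\Sigma(\e,U_\e)$ is the tube with mean curvature $n/\e$, and then $\nabla F(\e,U_\e)=0$.
\end{lemma}

\begin{proof}
The term $\vartheta_2(X,\theta)$ in \eqref{eq:taylor} is odd in $\theta$, so $\nabla F(\e,0)=O(\e^2)$. The derivative of $\nabla F(0,\cdot)$ at the origin is $L^0=(\Delta_v-n)\oplus\frac1{n+1}J$, which is a bijection of $\X$. If a polynomial $U(\e)=O(\e^2)$ satisfies $\nabla F(\e,U(\e))=\e^iY+O(\e^{i+1})$ with $i\geq2$, then subtracting $\e^i(L^0)^{-1}Y$ from it improves the error to $O(\e^{i+1})$. This produces a formal solution, and Borel's lemma gives $U_\e$.

If $S$ has CMC tubes, the tube of radius $t$ has mean curvature $n/t+\partial_t\log\vartheta(t\theta)$. This equals $n/\e$ for a smooth function $t(\e)=\e+O(\e^3)$, and we take $U_\e=(t(\e)/\e-1,0)$.
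\end{proof}

For $\H=n/\e$, we call $T_\H=\Sigma(\e,U_\e)$ the \emph{approximate tube}, and set
\[V(\H)=-\tfrac{\dd}{\dd\H}f_\H(T_\H).\]
By Lemma~\ref{lem:natural} and interpolation, $T_\H$ has mean curvature $\H+O(\e^\infty)$, so $V(\H)$ is the volume that it encloses, up to $O(\e^\infty)$. Both errors vanish if $S$ has CMC tubes.

\subsection{Second variation}
Let $Q_\e$ be the Hessian of $F(\e,\cdot)$ on $\X$ at $U_\e$, and $L_\e$ the operator that represents it in $L^2$. Since $\mathcal L$ and $U_\e$ are smooth in $\e$,
\begin{equation}\label{eq:QQ0}
(Q_\e-Q_\e^0)(U,U')=\e\int_Nb_\e(j_\e U,j_\e U'),
\end{equation}
where the bilinear forms $b_\e$ are smooth in $(\theta,\e)$ up to $\e=0$. It follows that
\begin{align}
|(Q_\e-Q^0_\e)(U,U')|&\leq C\e\|U\|_\e\|U'\|_\e,\label{eq:err1}\\
\e\,\partial_\e Q_\e(U,U)&=2\e^2\|\nabla^hv\|^2+O(\e)\|U\|_\e^2,\label{eq:der}\\
Q_\e(U,U)&\geq c\|U\|_\e^2-C\|U\|^2.\label{eq:garding}
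\end{align}
Split $\X=\X_b\oplus\X_-\oplus\X_+$, where $\X_b$ consists of the pairs $(\phi,0)$ with $\phi$ basic, $\X_-$ is spanned by the pairs $(0,X)\in\X$ with $X$ in a negative eigenspace of $J$, and $\X_+$ is their $L^2$-orthogonal complement. Set $i_S=\dim\X_-$. This splitting is $Q^0_\e$-orthogonal, its projections are uniformly bounded for $\|\cdot\|_\e$, and
\begin{equation}\label{eq:definite}
\pm Q^0_\e(U,U)\geq c\|U\|_\e^2\quad\text{on }\X_\pm.
\end{equation}
Here we use that $\ker J$ has been removed, and that $\Delta_v\geq2(n+1)$ on functions orthogonal to the basic and the linear ones. Under (T), $\X_\pm=0$.

On $\X_b$, estimate \eqref{eq:err1} improves. As $U_\e=O(\e^2)$, formula \eqref{eq:basicL} shows that there $b_0=2\langle A_\theta p,p'\rangle$, which integrates to zero on each fiber. Thus
\begin{equation}\label{eq:err2}
|(Q_\e-Q^0_\e)(U,U')|\leq C\e^2\|U\|_\e\|U'\|_\e\quad\text{for }U,U'\in\X_b.
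\end{equation}

\begin{lemma}\label{lem:elliptic}
The operator $L_\e$ has discrete spectrum and smooth eigenvectors. Let $E_\e$ be the sum of its eigenspaces with eigenvalue in $[-\e^2,\e^2]$, and fix an even $k\geq2$. Then $\dim E_\e\leq\e^{-C}$ and $\|U\|_{H^{k+1}}\leq\e^{-C}\|U\|$ on $E_\e$. On $E_\e^\perp$, the operator $L_\e\colon\X^{k+1}\to\X^{k-1}$ has an inverse of norm at most $\e^{-C}$.
\end{lemma}

\begin{proof}
We have $L_\e=PD_\e$, where $D_\e$ is a second order differential operator whose coefficients are uniformly bounded in $C^\infty$. Since $\Lambda$ has scalar principal symbol, $[D_\e,\Lambda^{k/2}]$ has order at most $k+1$. Applying \eqref{eq:garding} to $\Lambda^{k/2}U$, and using $\|\cdot\|_\e\geq c\e\|\cdot\|_{H^1}$, we obtain for every even $k\geq0$
\[\langle L_\e U,U\rangle_{H^k}\geq c\e^2\|U\|^2_{H^{k+1}}-C\e^{-2}\|U\|^2_{H^k}.\]
By the Lax--Milgram lemma, $L_\e+C\e^{-2}\colon\X^{k+1}\to\X^{k-1}$ is an isomorphism, which gives the first assertion. By interpolation,
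\[\|U\|_{H^{k+1}}\leq\e^{-C}\big(\|L_\e U\|_{H^{k-1}}+\|U\|\big).\]
The bound on $E_\e$ follows by induction on $k$. The bound on the inverse follows from $\|U\|\leq\e^{-2}\|L_\e U\|$ on $E_\e^\perp$. Finally, $\|U\|_{H^1}\leq C\e^{-1}\|U\|$ on $E_\e$ by \eqref{eq:garding}, so Weyl's law for $\Lambda$ bounds $\dim E_\e$.
\end{proof}

\subsection{Resonant radii}
We first show that the almost kernel $E_\e$ consists of undulations.

\begin{lemma}\label{lem:kernel}
Let $U=(v,X)\in E_\e$, let $\phi$ be the basic part of $v$, and let $\phi_i$ be its coefficients in an orthonormal basis of eigenfunctions corresponding to the $\lambda_i$. Then
\begin{gather}
\|v-\phi\|\leq C\e\|U\|,\quad \|X\|\leq C\e^2\|U\|,\quad \sum_i\frac{(\e^2\lambda_i-n)^2}{1+\e^2\lambda_i}\phi_i^2\leq C\e^4\|U\|^2,\label{eq:shape}\\
\e\,\partial_\e Q_\e(U,U)=(2n+O(\e))\|U\|^2.\label{eq:crossing}
\end{gather}
\end{lemma}

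\begin{proof}
For all $U'\in\X$ we have $|Q_\e(U,U')|\leq\e^2\|U\|\|U'\|$, and hence $\|U\|_\e\leq C\|U\|$ by \eqref{eq:garding}. Write $U=U_b+U_-+U_+$. Taking $U'=U_\pm$ and using \eqref{eq:err1} and \eqref{eq:definite} gives $\|U_\pm\|_\e\leq C\e\|U\|$. Taking $U'\in\X_b$ and using also \eqref{eq:err2} then gives $|Q_\e^0(U_b,U')|\leq C\e^2\|U\|\|U'\|_\e$. This is the last estimate in \eqref{eq:shape}. It implies $\e^2\|\nabla\phi\|^2=(n+O(\e^2))\|U\|^2$, and so \eqref{eq:crossing} follows from \eqref{eq:der}.

It remains to bound $X$. The last estimate in \eqref{eq:shape} also implies $\|\phi\|_{H^{-1}}\leq C\e\|U\|$. Take $U'=(0,J^{-1}X)$, so that $\|U'\|_{H^2}\leq C\|X\|$. In
\[\tfrac1{n+1}\|X\|^2=Q_\e(U,U')-(Q_\e-Q^0_\e)(U_-+U_+,U')-(Q_\e-Q_\e^0)(U_b,U'),\]
the first two terms are $O(\e^2)\|U\|\|X\|$. By \eqref{eq:QQ0} and an integration by parts, the third is at most $C\e(\|\phi\|_{H^{-1}}+\e\|\phi\|)\|U'\|_{H^2}$, which is of the same size.
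\end{proof}

\begin{proposition}\label{prop:resonance}
The small values of $\e$ for which $\ker L_\e\neq0$, each repeated $\dim\ker L_\e$ times, form a sequence $(\e_j)_{j\geq j_0}$ with $|n\e_j^{-2}-\lambda_j|\leq C$.
\end{proposition}

\begin{proof}
Let $\mu_1(\e)\leq\mu_2(\e)\leq\dots$ be the eigenvalues of $L_\e$, which are continuous in $\e$. By \eqref{eq:err1}, \eqref{eq:err2} and Young's inequality,
\[|(Q_\e-Q^0_\e)(U,U)|\leq C\e^2\|U_b\|_\e^2+\tfrac c2\big(\|U_-\|_\e^2+\|U_+\|_\e^2\big),\]
with $c$ as in \eqref{eq:definite}. On $\X_b$, the form $Q_\e^0$ has eigenvalues $\e^2\lambda_i-n$. The min-max principle thus shows, for a suitable $C$, that
\[\mu_{i_S+j}(\e)<0\ \text{ if }\e^2\lambda_j<n-C\e^2,\qquad \mu_{i_S+j}(\e)>0\ \text{ if }\e^2\lambda_j>n+C\e^2.\]
In particular, $\mu_i<0$ for $i\leq i_S+1$. For large $j$, the function $\mu_{i_S+j}$ has a zero $\e_j$, and every zero satisfies the stated estimate. By \eqref{eq:crossing}, $\partial_\e Q_\e$ is positive definite on $\ker L_\e$. First order perturbation theory then shows that each $\mu_i$ passes from negative to positive values at any of its zeros, so it has at most one.
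\end{proof}

\subsection{Bifurcation criterion}
The following lemma is a quantitative version of the B\"ohme--Marino argument. It is essential that it requires no information on the nonzero eigenvalues of $A$.

\begin{lemma}\label{lem:criterion}
There are universal constants $c,C>0$ with the following property. Let $A$ be a symmetric operator on $\R^d$ with $\ker A\neq0$, and let $Z$ be a smooth function on $\{|\xi|\leq2,\ |\tau|\leq1\}\subset\R^d\times\R$ with $\eta:=\|Z\|_{C^2}\leq c/d$. Then
\[\Psi(\xi,\tau)=\tfrac12\langle A\xi,\xi\rangle+\tfrac\tau2\big(|\xi|^2-1\big)+Z(\xi,\tau)\]
has a critical point with $|\tau|<1$ and $\big||\xi|-1\big|\leq C\eta$.
\end{lemma}

\begin{proof}
Write $\xi=\rho\zeta$ with $|\zeta|=1$, and $q(\zeta)=\langle A\zeta,\zeta\rangle$. Then
\[\Psi=\tfrac12q+\tfrac12(\tau+q)(\rho^2-1)+Z.\]
Fix $\zeta$ with $|q(\zeta)|<\frac12$. The middle term has a critical point at $(\rho,\tau)=(1,-q)$, with Hessian $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Hence $\Psi$, as a function of $(\rho,\tau)$, has a unique nearby critical point, which lies within $C\eta$ of $(1,-q)$ and depends smoothly on $\zeta$. Let $\psi(\zeta)$ be the value of $2\Psi$ there. Critical points of $\psi$ yield critical points of $\Psi$, and $|\psi-q|\leq\eta':=C\eta$. Using a cutoff, we extend $\psi$ from $\{|q|\leq\frac14\}$ to the whole sphere, keeping this inequality. It suffices to find a critical value of $\psi$ in $[-\frac18,\frac18]$.

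Since $A$ has at most $d$ eigenvalues, there are $a\in\,]-\frac18,0[$ and $b\in\,]0,\frac18[$ at distance at least $1/(16(d+1))>\eta'$ from its spectrum. If $s$ is not an eigenvalue, $\{q\leq s\}$ deformation retracts onto the unit sphere in the sum of the eigenspaces with eigenvalue less than $s$. Denote the dimension of this sum by $i(s)$. As $\ker A\neq0$, we have $i(a)<i(b)$.

Suppose that $\psi$ has no critical value in $[a,b]$, so that $\{\psi\leq b\}$ deformation retracts onto $\{\psi\leq a\}$. Then the inclusion
\[\{q\leq b-\eta'\}\subset\{\psi\leq b\}\subset\{q\leq b+\eta'\}\]
is homotopic to a map into $\{q\leq a+\eta'\}\simeq S^{i(a)-1}$, and so vanishes on reduced homology in degree $i(b)-1$. This is impossible, since it is a homotopy equivalence between spaces homotopy equivalent to $S^{i(b)-1}$.
\end{proof}

\section{Main bifurcation result}\label{sec:main}

We can now construct Delaunay-type hypersurfaces at every small resonant radius. Let $\e_j$ be as in Proposition~\ref{prop:resonance}, and set $\H_j=n/\e_j$, so that $\H_j^2=n\lambda_j+O(1)$.

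\begin{theorem}\label{thm:main}
Assume {\rm(K)} or {\rm(T)}. There is $\kappa>0$ such that the following holds for every $\ell>\kappa$ and all $j$ larger than some $j(\ell)$. For each $\delta\in[\e_j^\ell,\e_j^\kappa]$, there is a $\Gamma$-invariant embedded hypersurface $\Sigma_{j,\delta}=\Sigma(\e',U_{\e'}+U)$, with $U=(v,X)\in\X^{k+1}$ for a fixed large $k$, that has constant mean curvature $\H=n/\e'$ and satisfies:
\begin{itemize}
\item[(a)] $|\H-\H_j|\leq\delta^{1/5}$ and $\|U\|_{C^3}\leq\delta^{1/3}$;
\item[(b)] the volume enclosed by $\Sigma_{j,\delta}$ is $V(\H)+\delta$;
\item[(c)] its displacement $\e'v\,\theta+X$ from $T_\H$ satisfies
\[\|\e'v\,\theta+X-\varphi\,\theta\|\leq C\e_j^{1/2}\|\varphi\|,\qquad\|\varphi\|^2=(1+o(1))\,\e_j^{1-n}\delta,\]
where $\varphi$ is a combination of eigenfunctions of $S$ with eigenvalues within $\e_j^{-1/2}$ of $\lambda_j$, and $o(1)\to0$ as $j\to\infty$.
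\end{itemize}
Different values of $\delta$ give noncongruent hypersurfaces. If $S$ has CMC tubes, all this holds for large $j$ and every $\delta\in\,]0,\e_j^\kappa]$, and $\Sigma_{j,\delta}$ is not congruent to a small tube. In particular, the radius of $T_{\H_j}$ is then a bifurcation instant.
\end{theorem}

\begin{proof}
Write $\e=\e_j$, $L=L_\e$ and $E=E_\e$, and fix a large even $k$. Constants denoted by $C$ do not depend on $j$, $\delta$ or $\ell$. For $|\sigma|\leq1$, set $\H=\H_j-\sigma$, $\e'=n/\H$, and
\[\Phi(U,\sigma)=(\e'/\e)^n\big(F(\e',U_{\e'}+U)-F(\e',U_{\e'})\big).\]
On a fixed ball in $\X^{k+1}$, the function $\Phi$ and its gradient $\nabla\Phi$ with respect to $U$, with values in $\X^{k-1}$, have derivatives of each order bounded independently of $j$. The Hessian of $\Phi(\cdot,0)$ at the origin is $L$, and $\nabla\Phi(0,\sigma)=O(\e^\infty)$. We also consider $\hat\Phi=\Phi-\langle\nabla\Phi(0,\sigma),U\rangle$, for which $U=0$ is an exact branch of critical points. If $S$ has CMC tubes, then $\hat\Phi=\Phi$, and all the terms $O(\e^\infty)$ below are zero.

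\smallskip
\emph{Step 1: Reduction to $E$.}
Write $U=y+z$, with $y\in E$ and $z\perp E$, and let $\Pi$ be the projection onto $E^\perp$. By Lemma~\ref{lem:elliptic}, there is $C_1$ such that, for $\|y\|,|\sigma|\leq\e^{C_1}$, the map $z\mapsto z-L^{-1}\Pi\nabla\Phi(y+z,\sigma)$ is a contraction of a ball in $E^\perp\cap\X^{k+1}$ whose radius is a fixed power of $\e$. Its fixed point $z(y,\sigma)$ solves $\Pi\nabla\Phi=0$. Set $f(y,\sigma)=\Phi(y+z(y,\sigma),\sigma)$, and define $\hat z$ and $\hat f$ in the same way from $\hat\Phi$. Differentiating the fixed point equations shows that the derivatives of these four functions up to order $6$ are bounded by $\e^{-C}$, and that $z-\hat z$ and $f-\hat f$ are $O(\e^\infty)$.

We have $\hat z(0,\sigma)=0$, and $\dd_y\hat z(0,0)=0$ because $L$ preserves $E$. Hence
\begin{equation}\label{eq:z}
\|\hat z(y,\sigma)\|_{H^{k+1}}\leq\e^{-C}\|y\|\big(\|y\|+|\sigma|\big).
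\end{equation}
Consequently, $\hat f$ and $\dd_y\hat f$ vanish at $y=0$, and
\begin{equation}\label{eq:hessf}
\dd_y^2\hat f(0,\sigma)=\langle L\cdot,\cdot\rangle+\sigma B+O(\e^{-C}\sigma^2),
\end{equation}
where $B$ is the restriction to $E$ of $\partial_\sigma\big((\e'/\e)^nQ_{\e'}\big)$ at $\sigma=0$. Since $\partial_\sigma\e'=\e^2/n$ there, \eqref{eq:crossing} gives
\begin{equation}\label{eq:B}
B(y,y)=\tfrac{\e^2}n\,\partial_\e Q_\e(y,y)+\e\,Q_\e(y,y)=\big(2\e+O(\e^2)\big)\|y\|^2.
\end{equation}
We endow $E$ with the inner product $B$.

\smallskip
\emph{Step 2: Prescribing the excess volume.}
Define $r>0$ by $r^2=2\e^{-n}\delta$. For $\kappa$ large, the function
\[\Psi(\xi,\tau)=r^{-5/2}f\big(r\xi,\sqrt r\,\tau\big)-\tfrac\tau2\]
is defined for $B(\xi,\xi)\leq4$ and $|\tau|\leq1$. By \eqref{eq:hessf} and Taylor's formula,
\[\Psi=\tfrac12r^{-1/2}\langle L\xi,\xi\rangle+\tfrac\tau2\big(B(\xi,\xi)-1\big)+Z,\qquad \|Z\|_{C^2}\leq\e^{-C}\sqrt r+r^{-5/2}O(\e^\infty).\]
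If $\delta\geq\e^\ell$ and $j\geq j(\ell)$, every $O(\e^\infty)$ term that we use is at most $r^3$. As $\dim E\leq\e^{-C}$, we may fix $\kappa$, independently of $\ell$, so that $\|Z\|_{C^2}\dim E\leq\e$. Since $0\neq\ker L\subset E$, Lemma~\ref{lem:criterion} applies. It gives $(y,\sigma)$ with
\[\dd_yf(y,\sigma)=0,\quad \partial_\sigma f(y,\sigma)=\e^{-n}\delta,\quad |\sigma|<\sqrt r,\quad B(y,y)=(1+O(\e))r^2.\]
Thus $U=y+z(y,\sigma)$ is a critical point of $\Phi(\cdot,\sigma)$. By Lemma~\ref{lem:natural}, $\Sigma_{j,\delta}=\Sigma(\e',U_{\e'}+U)$ has constant mean curvature $\H$, and is therefore smooth.

\smallskip
\emph{Step 3: Geometry of the solutions.}
By Lemma~\ref{lem:elliptic}, \eqref{eq:z} and \eqref{eq:B}, we have $\|y\|_{H^{k+1}}\leq\e^{-C}r$ and $\|z\|_{H^{k+1}}\leq\e^{-C}r^{3/2}$. After enlarging $\kappa$, this gives (a), and also $\|z\|\leq\e^2\|y\|$.

By \eqref{eq:F}, $\e^n\Phi=f_\H(\Sigma(\e',U_{\e'}+U))-f_\H(T_\H)$. As $\Sigma_{j,\delta}$ is critical for $f_\H$, only the explicit dependence of $f_\H$ on $\H$ contributes to the derivative of the first term. Hence
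\[\delta=\e^n\partial_\sigma f=\e^n\partial_\sigma\Phi=\Vol(\Sigma_{j,\delta})-V(\H),\]
which is (b). A congruence preserves the mean curvature and the volume of the region into which the mean curvature vector points, and so it preserves $\delta$. If $S$ has CMC tubes, these have $\delta=0$. This proves the claims about congruence.

For (c), let $\phi$ be the basic part of $y$, and let $\varphi/\e$ be its projection onto the eigenspaces with $|\lambda_i-\lambda_j|\leq\e^{-1/2}$. For all other $i$, Proposition~\ref{prop:resonance} gives $|\e^2\lambda_i-n|\geq\frac12\e^{3/2}$, so the weight of $\phi_i^2$ in \eqref{eq:shape} is at least $c\e^3$. Thus $\|\phi-\varphi/\e\|\leq C\e^{1/2}\|y\|$. Now (c) follows from the first two estimates in \eqref{eq:shape}, the bound on $z$, and the identities $\e'/\e=1+O(\e)$ and $\|y\|^2=(1+O(\e))\e^{-n-1}\delta$.

Finally, if $S$ has CMC tubes, the lower bound on $\delta$ was not needed, and $\Sigma_{j,\delta}\to T_{\H_j}$ in $C^3$ as $\delta\to0$ by (a).
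\end{proof}

Taking $\Gamma$ trivial proves Theorem~\ref{thm:A}. For nondegenerate $S$, no other bifurcations occur.

\begin{corollary}
Let $S$ be nondegenerate and have CMC tubes, and let $\Gamma$ be trivial. A small radius is a bifurcation instant if and only if the mean curvature of the corresponding tube is one of the numbers $\H_j=\sqrt{n\lambda_j+O(1)}$.
\end{corollary}

\begin{proof}
Work under (K). The map $(v,X)\mapsto\e v+\langle X,\theta\rangle$ is a bijection $\X\to C^\infty(N)$ that identifies $\e^nQ_\e$ with the second variation of $f_{n/\e}$ at $T_{n/\e}$. If $\e$ is not one of the $\e_j$, this tube is nondegenerate, and the Implicit Function Theorem excludes bifurcation. The converse is Theorem~\ref{thm:main}.
\end{proof}

\section{Delaunay-type hypersurfaces in cohomogeneity one manifolds}\label{sec:cohom}

Let $S=\G/\K$ be a singular orbit of positive dimension of a cohomogeneity one action by a compact group $\G$, and let $x\in S$ be a point with isotropy $\K$. Recall that $S$ is minimal and that $\K$ is transitive on the unit sphere of $\nu_x$. The tubes around $S$ are the principal orbits $\G/\Hs\cong N$, so they have CMC, and $\pi$ is the natural map $\G/\Hs\to\G/\K$.

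\subsection{Adapted metrics}
Write $\mathfrak g=\mathfrak k\oplus\mathfrak m$ and $\mathfrak k=\mathfrak h\oplus\mathfrak p$, with $\mathfrak m$ invariant under $\mathrm{Ad}(\K)$ and $\mathfrak p$ under $\mathrm{Ad}(\Hs)$. Near $S$, the metric is $\dd t^2+g_t$, with $g_t$ an invariant metric on $\G/\Hs$. Following \cite{bp}, it is \emph{adapted near $S$} if, for small $t$, the subspaces $\mathfrak m$ and $\mathfrak p$ are $g_t$-orthogonal and $g_t|_{\mathfrak m}$ is a multiple of the inner product that defines the metric of $S$.

The next lemma replaces the auxiliary group actions of \cite{bp}. Basic functions are used in a similar way for the Yamabe problem by Otoba and Petean~\cite{op}.

\begin{lemma}\label{lem:adapted}
Suppose that, for small $t$, the subspaces $\mathfrak m$ and $\mathfrak p$ are $g_t$-orthogonal and $g_t|_{\mathfrak m}$ is $\mathrm{Ad}(\K)$-invariant. Then {\rm(T)} holds. In particular, it holds for adapted metrics.
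\end{lemma}

\begin{proof}
The map $\pi$ is a Riemannian submersion with totally geodesic fibers from $(\G/\Hs,g_t)$ to $\G/\K$ with the metric $g_t|_{\mathfrak m}$, see \cite[Thm 9.80]{besse}. Call a function near $S$ \emph{projectable} if it depends only on $t$ and $\pi(\theta)$. Inner products of gradients of projectable functions are projectable. So are their Laplacians, since $\Delta=-\partial_t^2-\H(t)\partial_t+\Delta_{g_t}$, where $\H(t)$ is the mean curvature of the tube. A tubular graph is the zero set of a projectable function $w=t-u\circ\pi$, so its mean curvature $\operatorname{div}(\nabla w/|\nabla w|)$ is basic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
In each case, we apply Theorem~\ref{thm:main} with a closed group $\Gamma\supset\K$. Note that $\K$ has infinitely many orbits in $S$, because it preserves the distance to $x$.

In case (i), take $\Gamma=\K$ and use Lemma~\ref{lem:adapted}. The solutions are tubular graphs, so they also have the symmetries found in \cite{bp} whenever those are defined.

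In case (ii), (K) holds with $\Gamma=\K$. Nondegeneracy of $S$ is an open condition on invariant metrics. To see that it is dense, multiply the metric by $e^{s\beta}$, where $\beta$ is an invariant function equal to $t^2$ near $S$. This replaces $J$ by $J+sm$, which is invertible for all small $s\neq0$.

In case (iii), the elements fixing $S$ pointwise form a normal subgroup $\mathsf N\triangleleft\G$ contained in $\K$. Since $M$ is connected, $\mathsf N$ acts nontrivially on $\nu_x$. Its fixed subspace is $\K$-invariant, and hence zero. By normality, the same holds at every point of $S$. Thus there are no nonzero $\K$-invariant normal fields, and (K) holds with $\Gamma=\K$.

In case (iv), the semisimple group $[\G,\G]$ is not transitive on $S$, since $\pi_1(S)$ is infinite. Hence there is a surjective homomorphism $\chi\colon\G\to\mathsf S^1$ that is trivial on $\K$. Take $\Gamma=\chi^{-1}(\Z_q)$. It has infinitely many orbits in $S$, because $\chi^q$ descends to a nonconstant $\Gamma$-invariant function on $S$. The Jacobi fields fixed by $\ker\chi$ form a finite-dimensional representation of $\mathsf S^1$. If $q$ exceeds the absolute values of its weights, every $\Gamma$-invariant Jacobi field is $\G$-invariant. Its value at $x$ is then fixed by $\K$, so it vanishes, and (K) holds.
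\end{proof}

\subsection{Examples}
None of the following satisfies the hypotheses of \cite{bp} in the generality stated.

\subsubsection{The $4$-sphere}
The irreducible $\SO(3)$-action on the round $S^4$ has two Veronese surfaces as singular orbits. Both normality conditions fail, and the metric is not adapted. Each Veronese surface has curvature $\frac13$, its normal bundle has weight $2$, and $\mathcal R=2+\frac23$. The normal fields decompose into one copy of the representation of dimension $2l+1$ for each $l\geq2$, on which
\[J=\tfrac13\big(l(l+1)-4\big)-\tfrac83=\tfrac13\big(l(l+1)-12\big).\]
Thus $\dim\ker J=7=\dim\SO(5)-\dim\SO(3)$, and (ii) holds. We obtain Delaunay-type hypersurfaces diffeomorphic to $\SO(3)/(\Z_2\oplus\Z_2)$ that bifurcate from Cartan's isoparametric family. For the Jacobi operators of the other cubic focal submanifolds, see \cite{rs}.

\subsubsection{The Cayley plane}
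The $\Spin(9)$-action on the Cayley plane has a singular orbit $S^8=\Spin(9)/\Spin(8)$ and principal isotropy $\Spin(7)$. Here $\mathfrak m$ and $\mathfrak p$ are irreducible $\Spin(7)$-modules of dimensions $8$ and $7$, so every invariant metric is adapted. By (i), Delaunay-type $15$-spheres bifurcate from distance spheres, for every invariant metric.

\subsubsection{Kervaire spheres}
These carry cohomogeneity one actions of $\SO(2)\SO(q)$ with a singular isotropy group $\mathsf O(q-1)$, see \cite[Sec.~7]{bp}. This group has finite image in $\SO(2)$, so the corresponding singular orbit has infinite fundamental group. By (iv), Delaunay-type hypersurfaces condense on it for every invariant metric.

\begin{remark}\label{rem:open}
Bifurcation also occurs whenever there is a sequence of nondegenerate principal orbits converging to $S$. Indeed, testing the second variation on basic functions with \eqref{eq:basicL} shows that the Morse index of the tubes tends to infinity. It therefore changes between infinitely many consecutive members of the sequence, and the Morse index criterion \cite[Prop.~3.2]{bp} applies. What remains open is the case in which (i)--(iv) all fail and \emph{every} principal orbit near $S$ is degenerate. The next section shows that, without homogeneity, such persistent degeneracy can prevent bifurcation.
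\end{remark}

\section{CMC tubes without bifurcation}\label{sec:counter}

We construct a metric for which every tube has a Jacobi field along which the equation is obstructed at second order, with a sign that undulations cannot compensate.

\subsection{The metric}
Let $(t,\theta)$ be polar coordinates for $(x_1,x_2)\in\R^2$, let $z\in\R/2\pi\Z$, and set $s=t^5$. For small $t$, define
\[g=\dd t^2+a^{-1}t^2\dd\theta^2+a\,\dd z^2,\qquad a=\frac{1+\frac s2(\cos\theta-\cos3\theta)}{1-4s(\cos\theta+2\cos3\theta)}.\]
Since $s\cos\theta=t^4x_1$ and $s\cos3\theta=t^2\operatorname{Re}(x_1+ix_2)^3$, the function $(a^{-1}-1)/t^2$ is analytic. As $t^2\dd\theta=x_1\dd x_2-x_2\dd x_1$, so is $g$. The axis $S$ is a geodesic, $t$ is the distance to it, and the volume form is $t\,\dd t\,\dd\theta\,\dd z$. Hence the tube of radius $t$ has mean curvature $1/t$. We have $a=1+a_1+a_2+O(s^3)$, where
\[a_1=s\big(\tfrac92\cos\theta+\tfrac{15}2\cos3\theta\big),\qquad a_2=4s(\cos\theta+2\cos3\theta)\,a_1.\]

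On the radial graph of $t(1+v)$, the functional $t^{-1}f_{1/t}$ equals
\[\iint\sqrt{(1+v)^2+\tilde a\,v_\theta^2+(1+v)^2t^2v_z^2/\tilde a}-\tfrac12(1+v)^2\,\dd\theta\,\dd z,\qquad\tilde a=a\big(t(1+v),\theta\big).\]
It has no linear term in $v$. Its Hessian at $v=0$ is $J_t=-\partial_\theta a\,\partial_\theta-t^2a^{-1}\partial_z^2-1$, and its cubic term is
\begin{equation}\label{eq:cubic}
\mathcal C_t(v)=\tfrac12\iint(a-t\,\partial_ta)\,v\,\big(a^{-2}t^2v_z^2-v_\theta^2\big)\,\dd\theta\,\dd z.
\end{equation}

\subsection{Jacobi fields}
The function $a$ was chosen so that
\[w_t=\cos\theta+s(\cos2\theta-\cos4\theta)\]
satisfies $a\,w_t'=-(\sin\theta+\frac s2\sin2\theta-\frac s4\sin4\theta)$. Therefore $J_tw_t=0$ for all $t$.

\begin{lemma}\label{lem:jacobi}
For small $t$, every element of $\ker J_t$ has the form $xw_t+y\,\phi(\theta)\cos(kz-z_0)$, with $x,y,z_0\in\R$. Here either $y=0$, or $k$ is a positive integer with $k^2t^2=1+O(s)$ and
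\[\phi=1+\phi_1+O(s^2),\qquad\phi_1=s\big(\tfrac92\cos\theta+\tfrac56\cos3\theta\big).\]
\end{lemma}

\begin{proof}
Expand in Fourier series in $z$. For the mode $k=0$, note that $-\partial_\theta a\,\partial_\theta$ preserves parity and has two eigenvalues near $1$. The even one equals $1$, with eigenfunction $w_t$. By second order perturbation theory, the odd one is
\begin{align*}
&1+\frac1\pi\int a_2\cos^2\theta\,\dd\theta-\sum_{l=2,4}\frac1{l^2-1}\Big(\frac l\pi\int a_1\cos\theta\cos l\theta\,\dd\theta\Big)^2+O(s^3)\\
&\qquad=1+(60-48-15)s^2+O(s^3)=1-3s^2+O(s^3),
\end{align*}
which differs from $1$.

For $k\geq1$, the second eigenvalue of $-\partial_\theta a\,\partial_\theta+k^2t^2/a$ is at least $1-O(s^2)+t^2/\max a>1$. The first is simple, strictly increasing in $k$, and equal to $k^2t^2(1+O(s))$. So it equals $1$ for at most one $k$. In that case, the eigenfunction with mean value $1$ is $1+\phi_1+O(s^2)$, where $-\phi_1''=a_1$.
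\end{proof}

\subsection{The obstruction}
\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $v\in\ker J_t$ be as in Lemma~\ref{lem:jacobi}. Integrating \eqref{eq:cubic} in $z$ gives $\mathcal C_t(v)=2\pi(c_1x^3+c_2xy^2)$, where, writing $w=w_t$,
\begin{align*}
c_1&=-\tfrac12\int(a-t\,\partial_ta)\,w\,w'^2\,\dd\theta,\\
c_2&=\tfrac14\int(a-t\,\partial_ta)\big(k^2t^2a^{-2}w\phi^2-w\phi'^2-2\phi\phi'w'\big)\,\dd\theta.
\end{align*}
We have $a-t\,\partial_ta=1-4a_1+O(s^2)$. Also, $\int ww'^2=\frac{3\pi}2s+O(s^2)$, $\int a_1\cos\theta\sin^2\theta=-\frac{3\pi}4s$, and $\int w=0$. Up to $O(s^2)$, it follows that
\[c_1=-\tfrac{9\pi}4s,\qquad c_2=\tfrac14\int(2\phi_1-6a_1)\cos\theta+2\phi_1'\sin\theta\,\dd\theta=-\tfrac{27\pi}4s.\]
Therefore, for all small $t$ and all nonzero $v\in\ker J_t$,
\begin{equation}\label{eq:obstruction}
\dd\mathcal C_t(v)\,w_t=2\pi(3c_1x^2+c_2y^2)<0.
\end{equation}

Suppose that the tube of such a radius $t$ is a $C^{2,\alpha}$ limit of CMC surfaces that are not tubes. Write their mean curvatures as $1/t_i$, so that $t_i\to t$, and write the surfaces as radial graphs of $t_i(1+v_i)$, with $0\neq v_i\to0$ in $C^{2,\alpha}$. Then $\|J_{t_i}v_i\|_{C^\alpha}=O(\|v_i\|^2_{C^{2,\alpha}})$. By Schauder estimates, a subsequence of $v_i/\|v_i\|_{C^{2,\alpha}}$ converges in $C^{2,\alpha}$ to a nonzero $v\in\ker J_t$. Test the Euler--Lagrange equation of $v_i$ against $w_{t_i}$. The linear term vanishes because $J_{t_i}w_{t_i}=0$, so
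\[\dd\mathcal C_{t_i}(v_i)\,w_{t_i}=O\big(\|v_i\|^3_{C^{2,\alpha}}\big).\]
Dividing by $\|v_i\|^2_{C^{2,\alpha}}$ and passing to the limit gives $\dd\mathcal C_t(v)\,w_t=0$, which contradicts \eqref{eq:obstruction}.
\end{proof}

\end{document}
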